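\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\U}{{\mathcal U}}
\newcommand{\0}{{\mathbf 0}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\Proj}{{\mathbb P}}
\newcommand{\hyp}{{\mathbb H}}
\newcommand{\Fdot}{\mathbf F^\bullet}
\newcommand{\Gdot}{\mathbf G^\bullet}
\newcommand{\Kdot}{\mathbf K^\bullet}
\newcommand{\Pdot}{\mathbf P^\bullet}
\newcommand{\Sdot}{\mathbf S^\bullet}
\newcommand{\strat}{{\mathfrak S}}
\newcommand{\turn}{\operatorname{turn}}
\newcommand{\dis}{\operatorname{dis}}
\newcommand{\reg}{{\operatorname{reg}}}
\newcommand{\pr}{\operatorname{pr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
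\newtheorem{rem}[thm]{Remark}

\title{Nearby Cycles and a Converse to the\\ Thom--Mather--Verdier Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize Whitney's conditions by the existence of a single
homeomorphism. For a family of complex analytic germs of any dimension and
codimension, with arbitrary singularities, the parameter space is a Whitney
stratum if and only if there is a stratified topological trivialization which
turns secant lines through angles tending to zero. This happens if and only if
there is a stratified trivialization which is asymptotically isometric. When
Whitney's conditions fail, the turning and the metric distortion of all
trivializations are bounded away from zero. It follows that a family whose
blow-up is topologically trivial, or which is bi-Lipschitz trivial with
constants tending to $1$, satisfies Whitney's conditions.
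\end{abstract}

\section{The Thom--Mather Theorem and Its Known Converses}\label{sec:intro}

Let $\U$ be an open neighborhood of the origin in $\C^n\times\C^k$, with
coordinates $(x,t)$, and let $T:=\U\cap\{x=0\}$. By a {\it family} we mean a
closed complex analytic subset $X\subseteq\U$ which contains $T$. We put
$X_t:=\{x\mid (x,t)\in X\}$ and $X^\circ:=X_\reg-T$. All statements concern
germs at the origin.

A {\it trivialization} of $X$ is a homeomorphism $\Phi$ from a neighborhood of
$\0$ in $X_0\times\C^k$ onto a neighborhood of $\0$ in $X$, of the form
$$
\Phi(x,t)=(\varphi_t(x),t),\qquad \varphi_0=\operatorname{id},\qquad
\varphi_t(0)=0.
$$
If $T$ is a stratum of a Whitney stratification of $X$, the theorem of Thom and
Mather provides a trivialization. The converse fails, already for isolated
surface singularities in $\C^3$, by the example of Brian\c con and Speder
\cite{bs}. This leads to the question which we answer here: what must one know
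about a trivialization in order to recover Whitney's conditions?

We write covectors as $\xi\cdot dx+\tau\cdot dt$. The pair $(X^\circ,T)$
satisfies {\it Verdier's condition} (w) at $\0$ if there is a constant $C$ such
that
$$
|\tau|\leq C\,|x|\,|\xi|
$$
for all covectors conormal to $X^\circ$ at points near $\0$. We will use two
classical theorems.

\begin{thm}[Teissier \cite{teissier}]\label{thm:teissier}
Let $X$ be pure-dimensional. Near $\0$, the following are equivalent:
$(X^\circ,T)$ satisfies Whitney's conditions; $(X^\circ,T)$ satisfies {\rm (w)};
the multiplicity of $X$ and all of its polar multiplicities are constant along
$T$.
\end{thm}

\begin{thm}[Verdier \cite{verdier}, Section 4]\label{thm:verdier}
Let $T$ be a stratum of a stratification of $X$ in which all pairs of strata
satisfy {\rm (w)}. Then there is a stratum-preserving trivialization such that
$|\varphi_t(x)-x|\leq C\,|t|\,|x|$.
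\end{thm}

Indeed, Verdier lifts the real coordinate vector fields of $\C^k$ to integrable
rugose vector fields. Their $x$-components are $O(|x|)$, and the estimate
follows from Gronwall's inequality.

\smallskip

The classical converse to the Thom--Mather theorem is due to L\^e and Teissier
\cite{lt1}. It assumes that the topology of the generic linear sections of $X$
through $T$, in every codimension, is also constant. For hypersurfaces, Bekka
\cite{bekka} gives a criterion which asks for a uniform Milnor radius after
every transformation in a certain class.

Other results restrict the homeomorphism instead. Comte \cite{comte} proved
that a bi-Lipschitz map preserves the multiplicity if its constants are close
enough to $1$; for arbitrary constants this is false \cite{bfsv}. Sampaio
\cite{sampaioblow} studies the multiplicity under homeomorphisms which extend
to the real oriented blow-up. Neumann and Pichon \cite{np} relate Lipschitz
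triviality to Zariski equisingularity for normal surfaces in $\C^3$. Note that
constant multiplicity is much weaker than Whitney's conditions: it holds in
every $\mu$-constant family of isolated hypersurface singularities \cite{bp},
including that of Brian\c con and Speder.

\bigskip
\noindent{\bf Summary of Our Results}
\medskip

For $x\neq 0$, let $[x]\in\Proj^{n-1}$ be the complex line through $x$. Let
$\angle$ denote the Fubini--Study distance.

\begin{defn}
The {\bf turning} and the {\bf distortion} of a trivialization $\Phi$ are
$$
\turn(\Phi):=\limsup_{(x,t)\to\0}\ \angle\big([\varphi_t(x)],[x]\big),
$$
$$
\dis(\Phi):=\limsup_{(x,y,t)\to\0}\
\frac{\big|\,|\varphi_t(x)-\varphi_t(y)|-|x-y|\,\big|}{|x|+|y|},
$$
where $x,y\in X_0$ and $x\neq0$.
\end{defn}

We do not assume that $\Phi$ is differentiable, Lipschitz or subanalytic, or
that it extends to $\U$. Neither number involves tangent spaces. The turning
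says nothing about distances, and the distortion says nothing about pairs of
points with $|x-y|\ll|x|$.

\medskip
\noindent{\bf Main Theorem 1} (Theorem \ref{thm:main1}). {\it Let $X$ be a
pure-dimensional family such that $(X^\circ,T)$ does not satisfy {\rm (w)} at
$\0$. Then there is a $c>0$ such that every trivialization $\Phi$ of $X$ has
$\turn(\Phi)\geq c$.}

\medskip
\noindent{\bf Main Theorem 2} (Theorem \ref{thm:main2}). {\it Under the same
hypotheses, there is a $c>0$ such that every trivialization $\Phi$ of $X$ has
$\dis(\Phi)\geq c$.}

\medskip

Combining these with Verdier's theorem, we obtain an exact converse.

\medskip
\noindent{\bf Corollary to the Main Theorems} (Corollary \ref{cor:iff}). {\it
Let $\strat$ be a complex analytic partition of $X$ into connected manifolds.
Suppose that $T$ is one of the strata and that the others form a Whitney
stratification of $X-T$. The following are equivalent:
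\begin{enumerate}
\item $\strat$ is a Whitney stratification near $\0$;
\item some stratum-preserving trivialization satisfies
$|\varphi_t(x)-x|\leq C|t||x|$;
\item there are stratum-preserving trivializations of arbitrarily small
turning;
\item there are stratum-preserving trivializations of arbitrarily small
distortion.
\end{enumerate}}

In Section \ref{sec:appl}, we deduce that topological triviality of the complex
or real blow-up of $X$ along $T$ implies Whitney's conditions. We also show
that, in families, Lipschitz constants close to $1$ preserve all of the polar
multiplicities.

\smallskip

Our main tool is the relation between iterated nearby and vanishing cycles and
relative conormal spaces, in the form used by Massey in \cite{masseypolar}. The
idea that topological triviality kills vanishing cycles, and so restricts
limits of conormals, comes from the work on Thom's condition of Brian\c con,
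Maisonobe and Merle \cite{bmm}; see also \cite{parusinski} and \cite{masseyaf}.
We apply it to two complexes which live at the scale of $|x|$. One lies on the
exceptional divisor of the blow-up of $T$ and is a local form of Verdier's
specialization. The other is a rescaled limit of the fibers. A trivialization
of small turning or distortion need not induce a map on either limit, but it
does allow us to compare cohomology on sets of a fixed small size, and this is
enough. The technique of passing to limits of rescaled homeomorphisms is taken
from Lipschitz geometry; see \cite{sampaiocones}.

\section{Basics of Micro-supports}\label{sec:basics}

All complexes are bounded, complex analytically constructible complexes of
sheaves of $\Q$-vector spaces. A complex on a closed analytic subset of a
manifold is extended by zero. We write $\psi_f$ and $\phi_f$ for the nearby and
vanishing cycles, $B_\delta(p)$ for a closed ball, and $\D_\eta$ for a closed
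disk centered at $0$.

The micro-support $SS(\Fdot)$ is a closed, conic, complex analytic Lagrangian
subset of the cotangent bundle. The canonical $1$-form vanishes on the smooth
part of every analytic subset of such a Lagrangian set; see Chapter VIII of
\cite{ks}. We need the following three results.

\begin{thm}\label{thm:psi}
Let $f$ be an analytic function. Suppose that $p_i\to p$, where $f(p)=0$ and
$f(p_i)\neq0$. Let $(p_i,\omega_i)\in SS(\Fdot)$ and $c_i\in\C$ be such that
$\omega_i+c_i\,d_{p_i}f\to\omega$. Then $(p,\omega)\in SS(\psi_f\Fdot)$.
\end{thm}

\begin{thm}\label{thm:phi}
Let $g$ be an analytic function with $g(p)=0$. Then $(p,d_pg)\in SS(\Fdot)$ if
and only if $p$ lies in the closure of the set of points where $\phi_g\Fdot$
has non-zero stalk cohomology.
\end{thm}

These follow from Theorems 3.3 and 3.5 of \cite{masseyenrich}, which are
recalled in Section 3 of \cite{masseypolar}. The first of those theorems shows
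that $SS(\psi_f\Fdot)$ is the part over $V(f)$ of the union of the closed
relative conormal spaces of $f$. The union is taken over the strata which
contribute to $SS(\Fdot)$ and on which $f$ is not constant.

\begin{thm}[\cite{ks}, Chapters IX and X]\label{thm:chi}
The micro-support of a perverse sheaf is the support of its characteristic
cycle. In particular, it is determined by the function which assigns to each
point the Euler characteristic of the stalk. If $\Fdot$ is perverse on the
complement of $V(f)$, then $\psi_f[-1]\Fdot$ is perverse.
\end{thm}

Until Section \ref{sec:appl}, we assume that $X$ is pure-dimensional and has a
trivialization; if it has none, the main theorems are vacuous. Then $X_0$ is
also pure-dimensional. Let $\Pdot$ be the perverse intersection cohomology
complex of $X$, and let $\Kdot$ be that of $X_0$, shifted by $k$. Let
$\pr:X_0\times\C^k\to X_0$ be the projection. By the topological invariance of
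the intersection cohomology complex \cite{gm}, every trivialization $\Phi$
gives an isomorphism
\begin{equation}\label{eq:ic}
\Phi^*\Pdot\cong\pr^*\Kdot .
\end{equation}
As $\Pdot$ is a shifted constant sheaf on $X_\reg$, its micro-support contains
the closure of the conormal bundle of $X_\reg$.

\begin{lem}\label{lem:nonchar}
There is a constant $C$ such that $|\tau|\leq C|\xi|$ on $SS(\Pdot)$ over a
neighborhood of $\0$. In particular, $t$ is a submersion on $X_\reg$ near $\0$.
\end{lem}

\begin{proof}
Let $g$ be a non-zero linear form in $t$. The definition of the vanishing
cycles is topological, and $\phi_g\pr^*\Kdot=0$. By \eqref{eq:ic}, we have
$\phi_g\Pdot=0$ near $\0$. By Theorem \ref{thm:phi}, the fiber of $SS(\Pdot)$
over $\0$ contains no non-zero covector with $\xi=0$. The lemma follows, since
$SS(\Pdot)$ is closed and conic.
\end{proof}

\section{Reduction to a Single Arc}\label{sec:arc}

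In this section, we show that a failure of (w) can be seen along one arc, as a
limit of conormals which does not annihilate the limit of secants. The
dimension count is of the kind used by Teissier \cite{teissier}, Henry and
Merle \cite{hm}, and L\^e and Teissier \cite{lt2}.

\begin{prop}\label{prop:arc}
Suppose that $(X^\circ,T)$ does not satisfy {\rm (w)} at $\0$. Then there is an
analytic arc $s\mapsto(x(s),t(s);\xi(s),\tau(s))$ in $T^*\U$, lying in the
conormal bundle of $X^\circ$ for $s\neq0$, such that $t(0)=0$ and
$$
x(s)=s^mv(s),\qquad m\geq1,\qquad \xi(0)\cdot v(0)\neq0,
$$
where $v$ is analytic.
\end{prop}

\begin{proof}
Let $\Lambda\subseteq\U\times\Proj^{n+k-1}$ be the closure of the projectivized
conormal bundle of $X^\circ$. It has pure dimension $n+k-1$. Let $N$ be the
normalized blow-up of $\Lambda$ along the ideal $(x_1,\dots,x_n)$, and let $E$
be the exceptional divisor. Let $N^\circ$ be the dense open subset of $N$ which
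lies over $X^\circ$. Let $N_0$ and $E_0$ be the subsets of $N$ and $E$ where
$t=0$. The map $N\to\U$ is proper, and its fiber over $\0$ is $E_0$.

Locally on $N$, we write $x=\sigma v$, where $\sigma$ generates the ideal
$(x_1,\dots,x_n)$ and the vector $v$ has no zeros. We also choose locally an
analytic representative $(\xi,\tau)$ of the conormal direction. Then
\begin{equation}\label{eq:liouville}
\xi\cdot dx+\tau\cdot dt=0 .
\end{equation}
By Lemma \ref{lem:nonchar}, $\xi$ has no zeros. The map $(x,t,[v],[\xi])$ has
finite fibers on $N$, because each fiber is a compact analytic set which is
finite over an affine space.

\medskip
\noindent Step 1: $\dim E_0\geq n-1$.

Suppose that $\dim E_0\leq n-2$, and let $p\in E_0$. Each component of the germ
of $E$ at $p$ has dimension $n+k-2$, and so $t$ has generic rank $k$ on it.
Near a generic point of such a component, $N$ is smooth and has coordinates
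$(e,t,z)$ in which $E=V(e)$. There $x=e^av$, for a suitable choice of $v$.
Evaluating \eqref{eq:liouville} on $\partial/\partial t_i$, we find that
$$
\tau_i=-e^a\,\xi\cdot\frac{\partial v}{\partial t_i}.
$$
Thus the meromorphic function $\tau_i/\sigma$ has no pole in codimension one.
Since $N$ is normal, it is analytic near $p$, and so $|\tau|\leq C|x||\xi|$
near $p$. By properness, (w) holds at $\0$, contrary to our hypothesis.

\medskip
\noindent Step 2: there is a point $p\in E_0$ near which $N_0=E_0$.

On $N_0-E$, the map $(x,[\xi])$ to the contact manifold $\Proj(T^*\C^n)$ has
finite fibers, and the contact form $\xi\cdot dx$ vanishes by
\eqref{eq:liouville}. Hence $\dim(N_0-E)\leq n-1$. The closure of $N_0-E$
therefore meets $E$ in dimension at most $n-2$. By Step 1, there is a point
$p\in E_0$ outside this closure.

\medskip
\noindent Step 3: $\xi\cdot v$ is not identically zero on $E_0$.

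Suppose that it is. Choose an analytic arc $\gamma$ in $N$ with $\gamma(0)=p$
and $\gamma(s)\in N^\circ$ for $s\neq0$. The set of pairs $(q,s)\in N\times\C$
with $t(q)=t(\gamma(s))$ is defined by $k$ equations in a space of pure
dimension $n+k$. Let $W$ be an irreducible component of its germ at $(p,0)$
which contains the graph of $\gamma$. Then $\dim W\geq n$, and neither $s$ nor
$\sigma$ vanishes identically on $W$.

Let $Z$ be a component of the divisor $s=0$ in the normalization of $W$. Then
$\dim Z\geq n-1$ and, by Step 2, $Z$ maps with finite fibers to $E_0$. Near a
generic point of $Z$, there are coordinates $(e,z)$ such that $s=e^b$ and
$\sigma=e^ah$, where $h$ is a unit. On $W$, the parameter $t$ is a function of
$s$. So, evaluating \eqref{eq:liouville} on $\partial/\partial z_j$ and
dividing by $\sigma$, we obtain
$$
(\xi\cdot v)\,\frac1h\frac{\partial h}{\partial z_j}
+\xi\cdot\frac{\partial v}{\partial z_j}=0.
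$$
As $\xi\cdot v=0$ on $Z$, the form $\xi\cdot dv$ vanishes on $Z$. Therefore
$([v],[\xi])$ maps $Z$, with finite fibers, to an integral subvariety of the
contact manifold
$$
\{([v],[\xi])\mid \xi\cdot v=0\}=\Proj(T^*\Proj^{n-1}).
$$
This manifold has dimension $2n-3$, and so $\dim Z\leq n-2$. This is a
contradiction.

\medskip

Finally, choose a point of $E_0$ at which $\xi\cdot v\neq0$. Any analytic arc
which starts at this point and lies in $N^\circ$ for $s\neq0$ has the required
properties.
\end{proof}

Given this arc, form the one-parameter family
$X':=\{(x,s)\mid (x,t(s))\in X\}$. A trivialization $\Phi$ of $X$ induces the
trivialization $(x,s)\mapsto(\varphi_{t(s)}(x),s)$ of $X'$, whose turning and
distortion are at most those of $\Phi$. In particular, $X'$ is
pure-dimensional. Since $t$ is a submersion on $X^\circ$, the point $(x(s),s)$
is a smooth point of $X'$ for $s\neq0$, and
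$\xi(s)\cdot dx+(\tau(s)\cdot t'(s))\,ds$ is conormal to $X'$ there.

Hence, in proving the two main theorems, we may make the following assumption.

\begin{enumerate}
\item[$(\dagger)$] We have $k=1$, and the parameter is denoted by $s$. There
are analytic functions $x(s)=s^mv(s)$, $\xi(s)$ and $\tau(s)$, with $m\geq1$
and $\xi(0)\cdot v(0)\neq0$, such that, for small $s\neq0$, the covector
$\xi(s)\cdot dx+\tau(s)\,ds$ is conormal to $X^\circ$ at $(x(s),s)$.
\end{enumerate}

\section{The Blow-up and the First Main Theorem}\label{sec:turn}

\begin{thm}\label{thm:main1}
Let $X$ be a pure-dimensional family such that $(X^\circ,T)$ does not satisfy
{\rm (w)} at $\0$. Then there is a $c>0$ such that $\turn(\Phi)\geq c$ for
every trivialization $\Phi$.
\end{thm}

\begin{proof}
Assume $(\dagger)$. After a unitary change of coordinates, $v(0)$ is a multiple
of $(1,0,\dots,0)$. Put $u(x):=(x_2/x_1,\dots,x_n/x_1)$. Consider the chart
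$$
\beta(\sigma,u,s):=\big((\sigma,\sigma u),\,s\big)
$$
of the blow-up of $T$, and let $\Gdot:=\psi_\sigma\beta^*\Pdot$. This is a
complex on the exceptional divisor $V(\sigma)$, which has coordinates $(u,s)$.

\medskip
\noindent Step 1: $\phi_s\Gdot\neq0$.

The arc of $(\dagger)$ lifts to an arc $(\sigma(s),u(s),s)$ which tends to the
origin, and $\sigma(s)$ has order $m$. Off $V(\sigma)$, the map $\beta$ is a
local isomorphism. So, along the lifted arc, $SS(\beta^*\Pdot)$ contains the
covector
$$
\big(\xi\cdot(1,u)\big)\,d\sigma+\sigma\,(\xi_2,\dots,\xi_n)\cdot du+\tau\,ds .
$$
The arc lies in $X^\circ$, and so $\tau(s)=-\xi(s)\cdot x'(s)$. Since
$\xi(0)\cdot v(0)\neq0$, this has order exactly $m-1$. Hence, after dividing
the covector by $\tau(s)$ and removing its $d\sigma$ term, we obtain covectors
which converge to $ds$. By Theorem \ref{thm:psi}, $ds$ belongs to $SS(\Gdot)$
at the origin. By Theorem \ref{thm:phi}, there is a $u_0$ such that
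$H^*(\phi_s\Gdot)_{(u_0,0)}\neq0$.

\medskip
\noindent Step 2: the choice of $c$.

If $Q$ is a small closed disk or a point in the $s$-line, put
$$
A_\delta(Q):=\hyp^*\big(B_\delta(u_0)\times Q;\ \Gdot\big).
$$
Fix sufficiently small radii $\delta_1>\delta_2>\delta_3>0$. We use the
description of nearby cycles by Milnor fibers. For all sufficiently small
$\eta$ and all $s_0$ with $0<|s_0|\leq\eta$, it gives the following.
\begin{enumerate}
\item[a.] The restriction $A_{\delta_1}(Q)\to A_{\delta_3}(Q)$ is an
isomorphism for $Q=\D_\eta$ and for $Q=\{s_0\}$.
\item[b.] For $i=1,3$, the restriction
$r_i:A_{\delta_i}(\D_\eta)\to A_{\delta_i}(\{s_0\})$ is the canonical map from
$H^*(\Gdot)_{(u_0,0)}$ to $H^*(\psi_s\Gdot)_{(u_0,0)}$.
\end{enumerate}
By Step 1, $r_i$ is not an isomorphism.

Regard the balls $B_{\delta_i}(u_0)$ as subsets of $\Proj^{n-1}$. Choose $c>0$
such that, for $i=1,2$, the $2c$-neighborhood of $B_{\delta_{i+1}}(u_0)$ lies
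in the interior of $B_{\delta_i}(u_0)$. This choice does not involve any
trivialization.

\medskip
\noindent Step 3: comparison with the special fiber.

Suppose that $\turn(\Phi)<c$. Choose $\rho_0$ and $\eta$ so small that Items a
and b hold, and so that $\varphi_s(x)$ is defined and satisfies
$$
\angle([\varphi_s(x)],[x])<c
\qquad\text{for } x\in X_0,\ 0<|x|<\rho_0,\ |s|\leq2\eta .
$$

For an open disk $Q'\subseteq\D_{2\eta}$, let
$$
M(\delta,\rho,Q'):=\big\{(x,s,w)\in X\times\C\ \big|\ e^w=x_1,\ |x_1|<\rho,\
|u(x)-u_0|<\delta,\ s\in Q'\big\}.
$$
Define $M_0(\delta,\rho)\subseteq X_0\times\C$ by the same conditions on
$(x,w)$. We denote the pull-backs of $\Pdot$ and $\Kdot$ to these spaces by the
same letters. By the definition of $\psi_\sigma$ and the compactness of
$B_\delta(u_0)\times Q$,
$$
A_\delta(Q)=\varinjlim\ \hyp^*\big(M(\delta',\rho,Q');\ \Pdot\big),
$$
where $\delta'$ decreases to $\delta$, $\rho$ decreases to $0$, and $Q'$
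shrinks to $Q$. Put
$$
L:=\varinjlim\ \hyp^*\big(M_0(\delta',\rho);\ \Kdot\big),
$$
where $\delta'$ decreases to $\delta_2$ and $\rho$ decreases to $0$.

Let $\delta'$ be slightly larger than $\delta_2$, and let $\rho$ be small. For
$(x,w)\in M_0(\delta',\rho)$ and $|s|\leq2\eta$, the line $[\varphi_s(x)]$ lies
in the interior of $B_{\delta_1}(u_0)$. In particular, the first coordinate
$\varphi_s(x)_1$ is not zero. So there is a unique continuous logarithm
$\ell(x,s)$ of $\varphi_s(x)_1/x_1$ with $\ell(x,0)=0$. The map
$$
\widetilde\Phi(x,w,s):=\big(\varphi_s(x),\ s,\ w+\ell(x,s)\big)
$$
is an open embedding which lifts $\Phi$. By \eqref{eq:ic}, and because $Q'$ is
a disk,
$$
\hyp^*\big(\widetilde\Phi(M_0(\delta',\rho)\times Q');\ \Pdot\big)
\cong\hyp^*\big(M_0(\delta',\rho);\ \Kdot\big),
$$
compatibly with all restrictions.

Since $\Phi$ is a homeomorphism which fixes $T$, we have $x\to0$ if and only if
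$\varphi_s(x)\to0$, uniformly for $|s|\leq2\eta$. Together with the choice of
$c$, this gives inclusions
$$
M(\delta'',\rho_3,Q')\ \subseteq\
\widetilde\Phi\big(M_0(\delta',\rho)\times Q'\big)\ \subseteq\
M(\delta_1,\rho_1,Q').
$$
Here $\delta''$ is slightly larger than $\delta_3$, the radius $\rho_1$ is
arbitrary, $\rho$ is small in terms of $\rho_1$, and $\rho_3$ is small in terms
of $\rho$. Passing to the limit, we obtain a commutative diagram
$$
\begin{array}{ccccc}
A_{\delta_1}(\D_\eta)&\longrightarrow&L&\longrightarrow&A_{\delta_3}(\D_\eta)\\[3pt]
{\scriptstyle r_1}\big\downarrow&&\big\Vert&&\big\downarrow{\scriptstyle r_3}\\[3pt]
A_{\delta_1}(\{s_0\})&\longrightarrow&L&\longrightarrow&A_{\delta_3}(\{s_0\}).
\end{array}
$$
The composition in each row is the isomorphism of Item a. Thus the upper left
arrow is injective, and so $r_1$ is injective. The lower right arrow is
surjective, and so $r_3$ is surjective. As Item a identifies $r_1$ with $r_3$,
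both are isomorphisms. This contradicts Step 2.
\end{proof}

\begin{rem}
In the terminology of \cite{masseypolar}, Step 1 says that the relative polar
set $|\Gamma_{\sigma,s}(\beta^*\Pdot)|$ meets the exceptional divisor. The
proof shows that every trivialization must turn secants which are close to the
single direction $u_0$.
\end{rem}

\section{The Rescaled Limit as a Complex of Sheaves}\label{sec:dis}

A trivialization of distortion zero may rotate $X_0$ slowly as $|x|$ decreases,
and so it may have large turning. For this reason, the second main theorem
needs a different argument. We work at the single scale $|x|\sim|s|^m$ singled
out by the arc.

Assume $(\dagger)$. Let $\alpha(y,s):=(s^my,s)$. This map takes a neighborhood
of $\C^n\times\{0\}$ into $\U$, and it is a local isomorphism where $s\neq0$.
By Theorem \ref{thm:chi},
$$
\Sdot:=\psi_s[-1]\,\alpha^*\Pdot
\qquad\text{and}\qquad
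\Sdot_0:=\psi_s[-1]\,\alpha^*\pr^*\Kdot
$$
are perverse sheaves on $\C^n$. Let $\chi$ and $\chi_0$ be their stalkwise
Euler characteristics. Call a function on $\C^n$ {\it conic} if it is invariant
under $y\mapsto\lambda y$ for all real $\lambda>0$.

\begin{lem}\label{lem:conic}
The function $\chi_0$ is conic, and the function $\chi$ is not.
\end{lem}

\begin{proof}
The automorphism $(y,s)\mapsto(\lambda y,\lambda^{-1/m}s)$ preserves
$\pr\circ\,\alpha$ and multiplies $s$ by a constant. So $\chi_0$ is conic.

For $s\neq0$, the fiber of $SS(\alpha^*\Pdot)$ over $(v(s),s)$ contains
$s^m\xi(s)\cdot dy$ plus a multiple of $ds$. Dividing by $s^m$ and applying
Theorem \ref{thm:psi}, we find that $(v(0),\xi(0))\in SS(\Sdot)$.

Suppose that $\chi$ is conic. By Theorem \ref{thm:chi}, $SS(\Sdot)$ is then
invariant under dilations of $\C^n$. Being conic in the cotangent direction, it
contains $(\lambda v(0),\xi(0))$ for all $\lambda>0$. Being analytic, it
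contains these points for all $\lambda\in\C$. The canonical $1$-form must
vanish on this line, which means that $\xi(0)\cdot v(0)=0$. This contradicts
$(\dagger)$.
\end{proof}

We also need an elementary lemma.

\begin{lem}\label{lem:isom}
Let $C_i\subseteq\C^n$ be closed sets containing $0$. Let $g_i:C_i\to\C^n$
satisfy $g_i(0)=0$, and suppose that $|g_i(y)-g_i(y')|-|y-y'|\to0$ uniformly on
bounded sets. After passing to a subsequence, there is a real orthogonal
transformation $O$ of $\C^n$ such that $|g_i(y)-Oy|\to0$ uniformly on bounded
sets.
\end{lem}

\begin{proof}
By polarization, $\langle g_i(y),g_i(y')\rangle-\langle y,y'\rangle\to0$
uniformly on bounded sets, where $\langle\ ,\ \rangle$ is the real inner
product. Pass to a subsequence such that the $C_i$ converge, in the sense of
Kuratowski, to a closed set $C$. Choose a basis $e_1,\dots,e_r\in C$ of the
real span of $C$, and points $e_j^i\in C_i$ with $e^i_j\to e_j$. Passing to a
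further subsequence, we may assume that $g_i(e^i_j)$ converges to some $e_j'$.
The vectors $e_j$ and $e_j'$ have the same Gram matrix, and so there is an
orthogonal $O$ with $Oe_j=e'_j$.

Suppose that points $y_i\in C_i$ converge along some subsequence. Their limit
$y$ lies in $C$, and so $y=\sum a_je_j$. Then
$$
\Big|g_i(y_i)-\sum a_jg_i(e^i_j)\Big|^2\ \longrightarrow\
\Big|y-\sum a_je_j\Big|^2=0,
$$
and hence $g_i(y_i)\to Oy$. This implies uniform convergence on bounded sets.
\end{proof}

\begin{thm}\label{thm:main2}
Let $X$ be a pure-dimensional family such that $(X^\circ,T)$ does not satisfy
{\rm (w)} at $\0$. Then there is a $c>0$ such that $\dis(\Phi)\geq c$ for every
trivialization $\Phi$.
\end{thm}

\begin{proof}
Assume $(\dagger)$. Suppose that there are trivializations
$\Phi^i=(\varphi^i_s,s)$, for $i\geq2$, with $\dis(\Phi^i)<1/i$. Taking $y=0$
in the definition of the distortion, we see that $|x|\leq2|\varphi^i_s(x)|$
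near the origin. Since $\Phi^i$ is a homeomorphism of neighborhoods of the
origin, we may choose $0<s_i<1/i$ so small that:
\begin{enumerate}
\item[i.] $\varphi^i_{s_i}$ is defined on $X_0\cap B_{2is_i^m}(0)$, and on this
set the quotient in the definition of the distortion is less than $1/i$;
\item[ii.] every point $x'\in X_{s_i}\cap B_{is_i^m}(0)$ equals
$\varphi^i_{s_i}(x)$ for some $x$ with $|x|\leq2|x'|$.
\end{enumerate}
Put
$$
C_i:=s_i^{-m}X_0\cap B_{2i}(0),\qquad Y_i:=s_i^{-m}X_{s_i},\qquad
g_i(y):=s_i^{-m}\varphi^i_{s_i}(s_i^my).
$$
The restrictions of $\alpha^*\pr^*\Kdot$ and $\alpha^*\Pdot$ to the slice
$s=s_i$ give complexes on $C_i$ and $Y_i$. By \eqref{eq:ic}, the embedding
$g_i:C_i\to Y_i$ pulls the second back to the first. By Item i and Lemma
\ref{lem:isom}, we may assume that $g_i-O\to0$ uniformly on bounded sets, where
$O$ is a real orthogonal transformation.

Fix $y\in\C^n$ and sufficiently small radii
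$\epsilon_1>\epsilon_2>\epsilon_3>\epsilon_4>0$. By the convergence of $g_i$
and Item ii, for large $i$ we have
$$
Y_i\cap B_{\epsilon_1}(Oy)\ \supseteq\ g_i\big(C_i\cap B_{\epsilon_2}(y)\big)
\ \supseteq\ Y_i\cap B_{\epsilon_3}(Oy)\ \supseteq\
g_i\big(C_i\cap B_{\epsilon_4}(y)\big).
$$
Let $H_1\to H_2\to H_3\to H_4$ be the restriction maps between the
hypercohomologies of these four sets, with coefficients in $\alpha^*\Pdot[-1]$.

The radii are fixed and $s_i\to0$. So, for large $i$, the first and third sets
are Milnor fibers which compute the stalk of $\Sdot$ at $Oy$, and $H_1\to H_3$
is an isomorphism. Likewise, $H_2$ and $H_4$ compute the stalk of $\Sdot_0$ at
$y$, and $H_2\to H_4$ is an isomorphism. It follows that $H_2\to H_3$ is both
surjective and injective. Therefore
$$
\chi(Oy)=\chi_0(y)\qquad\text{for all }y\in\C^n .
$$
Since $O$ is real linear and $\chi_0$ is conic, $\chi$ is conic. This
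contradicts Lemma \ref{lem:conic}.
\end{proof}

\section{Applications to Equisingular Families}\label{sec:appl}

By a complex analytic partition, we mean a locally finite partition into
complex submanifolds $S$ such that $\overline S$ and $\overline S-S$ are
analytic. A trivialization is {\it stratum-preserving} if it carries
$S_0\times\C^k$ onto $S$, near $\0$, for every stratum $S$. In the first
corollary, $X$ need not be pure-dimensional.

\begin{cor}\label{cor:iff}
Let $\strat$ be a complex analytic partition of $X$ into connected manifolds.
Suppose that $T$ is one of the strata and that the others form a Whitney
stratification of $X-T$. The following are equivalent:
\begin{enumerate}
\item $\strat$ is a Whitney stratification near $\0$;
\item some stratum-preserving trivialization satisfies
$|\varphi_t(x)-x|\leq C|t||x|$;
\item there are stratum-preserving trivializations of arbitrarily small
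turning;
\item there are stratum-preserving trivializations of arbitrarily small
distortion.
\end{enumerate}
\end{cor}

\begin{proof}
Item 1 implies Item 2 by Theorem \ref{thm:teissier}, applied to each pair of
strata, and Theorem \ref{thm:verdier}. A trivialization as in Item 2 has
turning and distortion zero, and so Item 2 implies Items 3 and 4.

Assume Item 3 or Item 4, and let $S\neq T$ be a stratum with
$\0\in\overline S$. A stratum-preserving trivialization carries
$\overline{S_0}\times\C^k$ onto $\overline S$. Thus $\overline S$ is a
pure-dimensional family, and it has trivializations of arbitrarily small
turning or of arbitrarily small distortion. As $S$ is an open subset of
$(\overline S)^\circ$, Theorem \ref{thm:main1} or Theorem \ref{thm:main2} shows
that $(S,T)$ satisfies (w). So it satisfies Whitney's conditions near $\0$.
\end{proof}

Let $\widetilde X$ be the closure of the graph of $[x]$ over $X-T$; this is the
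blow-up of $X$ along $T$. Let $\widehat X$ be the closure of the graph of
$x/|x|$; this is the strict transform of $X$ under the real oriented blow-up.
The next corollary says that Whitney equisingularity is determined by the
topology of either space, together with its maps to $X$ and to $\C^k$.

\begin{cor}\label{cor:blowup}
Let $Z$ and $X$ be pure-dimensional families, and suppose that $T$ is a stratum
of a Whitney stratification of $Z$. Let $\Psi:Z\to X$ be a homeomorphism of
germs which commutes with $t$ and preserves $T$. Suppose that $\Psi$ lifts to a
continuous map $\widetilde Z\to\widetilde X$, or to a continuous map
$\widehat Z\to\widehat X$. Then $(X^\circ,T)$ satisfies Whitney's conditions
near $\0$.

In particular, if $X$ has a trivialization which lifts to the complex or the
real blow-ups, then the multiplicity and all polar multiplicities of $X$ are
constant along $T$.
\end{cor}

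\begin{proof}
Let $\varphi_t$ trivialize $Z$ as in Theorem \ref{thm:verdier}. For
$z\in Z_0-\{0\}$, the distance between the lifts of $(z,0)$ and
$(\varphi_t(z),t)$, in either blow-up, tends to $0$ as $(z,t)\to\0$. The lift
of $\Psi$ is uniformly continuous on compact sets. Hence the trivialization
$\Psi_t\circ\varphi_t\circ\Psi_0^{-1}$ of $X$ has turning zero, and Theorem
\ref{thm:main1} applies. For the last statement, take $Z=X_0\times\C^k$ and use
Theorem \ref{thm:teissier}.
\end{proof}

\begin{cor}\label{cor:lip}
For every pure-dimensional family $X$, there is a $K>1$ with the following
property. If $X$ has a trivialization such that $\varphi_t$ and
$\varphi_t^{-1}$ are $K$-Lipschitz for all small $t$, then $(X^\circ,T)$
satisfies Whitney's conditions near $\0$. In particular, this conclusion holds
if the Lipschitz constants of $\varphi_t$ and $\varphi_t^{-1}$ tend to $1$ as
$t\to0$.
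\end{cor}

\begin{proof}
Such a trivialization has distortion at most $K-1$. Apply Theorem
\ref{thm:main2}.
\end{proof}

\begin{rem}
The constant $K$ depends on $X$, and we do not decide whether bi-Lipschitz
triviality with an arbitrary constant implies Whitney's conditions. In that
case, a limit of the maps $g_i$ in the proof of Theorem \ref{thm:main2} need
not carry rays to rays.
\end{rem}

We end by showing that the complex structure is essential.

\begin{exm}
Let $X\subseteq\R^2\times\R$ be the graph $x_2=h(x_1,t)$ of the continuous
semialgebraic function
$$
h(x_1,t):=\frac{t\,x_1^5}{(x_1-t)^2+x_1^4},\qquad h(0,0):=0 .
$$
Then $X$ contains the $t$-axis $T$, and $X-T$ is an analytic manifold. Since
$|h|\leq|t||x_1|$, the trivialization $\varphi_t(x_1,0):=(x_1,h(x_1,t))$
satisfies the estimate in Item 2 of Corollary \ref{cor:iff}. However, along the
curve $t=x_1-x_1^2$, the tangent planes of $X$ converge to the plane
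$2x_2=t-x_1$, which does not contain $T$. So even Whitney's condition (a)
fails.
\end{exm}

\end{document}
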